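# An optimal plane-wave gravity field calibrator for sub-Hz torsion-bar detectors

Claude

*Autonomous unpublished manuscript*

## Abstract

Gravitational calibration of a torsion-bar detector is limited by the non-uniform tidal field of the calibrator, which makes the signal depend on the position and shape of the bar. We remove this dependence to any prescribed order and determine the exact cost in signal.

Consider any periodic motion of a mass $M$ that stays at least a distance $D$ from the detector center and cancels the multipoles of degree $3$ to $2N+1$. We show that its circularly polarized strain-equivalent amplitude at angular frequency $\Omega$ is at most $\frac45\big[1-\binom{N+4}{4}^{-1}\big]^{-1}\,3GM/(\Omega^2D^3)$. An explicit rotor with $N$ mass pairs attains this limit.

For CHRONOS, the $N=6$ rotor gives $|h_{\rm GCal}|=1.15\times10^{-11}$ at 1 Hz. At equal mass and distance, its line is more than 100 times stronger than that of the existing torque-coupled design. The internal mass distribution of the bar and a 1 cm misalignment together change the line by at most $2.1\times10^{-6}$ in relative terms. First-order error propagation gives a systematic uncertainty of at most $0.0097\%$, compared with $0.24\%$ for the existing design in the same detector model.

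## I. Introduction

The distance to a gravitational-wave (GW) source is inferred from the measured strain, so an error in amplitude calibration passes directly into astrophysical and cosmological results. The gravity field calibrator (GCal), or Newtonian calibrator, provides an absolute reference that depends only on $G$, masses and lengths [1–3].

The accuracy of these devices has improved steadily. Virgo reached $0.12\%$ in its fourth observing run with two pairs of rotors around a mirror [4]. Ross *et al.* proposed a four-rotor "pseudo plane-wave" array that gives $0.15\%$ while tolerating a 1 cm position error [5]. Rätzel and Fuentes studied oscillating masses as substitutes for a GW in small detectors [6].

For the sub-Hz torsion-bar detector CHRONOS [7], Inoue, Tanabe and Kumar introduced a torque-coupled GCal with two masses rotating 2 m below the bars [8]. They predict $|h_{\rm GCal}|=1.16\times10^{-14}$ at 1 Hz, a signal-to-noise ratio (SNR) density of $4.16\times10^3$, and an uncertainty of $0.24\%$. Almost all of that uncertainty comes from a 1 mm error in the rotor–bar distance. Distance errors also dominate the budget of the later differential configuration [9].

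Canceling unwanted multipoles is an established technique elsewhere. In their measurement of $G$, Gundlach and Merkowitz removed the degree-4 field with four spheres and used a flat pendulum to suppress the dependence on its mass distribution [10]. Uniform magnetic fields are produced by loops on a sphere, placed at zeros of derivatives of Legendre polynomials [11]. Our rotor is a gravitational counterpart of those coils, and its $N=2$ member is the arrangement of Ref. [10].

In this paper, we find the largest signal compatible with each order of cancellation. The optimization covers all periodic mass motions, including arrays of rotors. We then bound the remaining error without a density model of the bar and apply the result to CHRONOS. We also solve the problem for sources confined below the bars, where the best amplitude falls as the inverse cube of the order. The work is analytical, and no measurement or simulation is reported.

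## II. Principle of the plane-wave GCal

### A. Field of a periodically moving source

We place the origin at the nominal center of the bars, with the $z$ axis vertical. Field points have spherical coordinates $(r,\vartheta,\varphi)$. Source points have coordinates $(R,\theta,\Phi)$, with $c=\cos\theta$.

The calibrator is a periodic mass distribution $d\mu_t$ of total mass $M$, confined to $R\ge D$. A spherical mass counts as a point mass at its center. The component of its potential at frequency $\Omega$ is ${\rm Re}[\hat Ve^{-i\Omega t}]$, where $\hat V=2\langle Ve^{i\Omega t}\rangle$ and the brackets denote a time average.

Write $P_l^2(c)=(1-c^2)P_l''(c)$ and $\Lambda_l=(l+2)!/(l-2)!$, and define

$$
\Psi_l=\frac{8\,r^l}{\Lambda_lD^{l-2}}P_l^2(\cos\vartheta)\,e^{2i\varphi},
\qquad
K_l=\Big(\frac DR\Big)^{l+1}P_l^2(c).
\tag{1}
$$

In particular, $\Psi_2=(x+iy)^2$ and $\Psi_3=(z/D)\Psi_2$. By the addition theorem, the part of $\hat V$ proportional to $e^{2i\varphi}$ is, for $r<D$,

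$$
\hat V^{(2)}=-\frac{\Omega^2h_*}{4}\sum_{l\ge2}A_l\Psi_l,
\qquad h_*=\frac{3GM}{\Omega^2D^3},
\tag{2}
$$

with dimensionless source moments

$$
A_l=\frac1{3M}\Big\langle e^{i\Omega t}\int K_l\,e^{-2i\Phi}\,d\mu_t\Big\rangle .
\tag{3}
$$

For a rigid rotor turning about $z$ at $\omega=\Omega/2$, the time average removes all other azimuthal orders, so $\hat V=\hat V^{(2)}$. If its masses $m_i$ sit at positions $\mathbf X_i$ with azimuths $\phi_i+\omega t$, then

$$
A_l=\frac1{3M}\sum_i m_iK_l(\mathbf X_i)\,e^{-2i\phi_i}.
\tag{4}
$$

A long-wavelength GW acts through the potential $-\frac14\ddot h_{jk}x^jx^k$. For a circularly polarized wave of amplitude $h$ along $z$, this gives $\hat V=-\frac14\Omega^2h\Psi_2$ up to a phase. The first term of Eq. (2) is therefore equivalent to a plane wave of amplitude

$$
h_0=h_*|A_2|.
\tag{5}
$$

### B. Equation of motion and strain-equivalent signal

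As in Ref. [8], each bar is a rigid body with one torsional degree of freedom. Its axis $\mathbf n$ is a principal axis through its center of mass $\mathbf x_c$. Its angular response is $\chi(\Omega)\,\tau[\hat V]$, where

$$
\chi^{-1}=I\Big(\omega_0^2-\Omega^2+\frac{i\omega_0\Omega}{Q}\Big),
\qquad
\tau[V]=-\int\mathbf n\cdot\big[(\mathbf x-\mathbf x_c)\times\nabla V\big]\,dm .
\tag{6}
$$

We define $h_{\rm GCal}$ as the amplitude of the circularly polarized wave along $z$ that produces the same response as the rotor. The susceptibility cancels, so no high-frequency approximation is needed:

$$
h_{\rm GCal}=h_*\Big(A_2+\sum_{l\ge3}A_l\,g_l\Big),
\qquad g_l=\frac{\tau[\Psi_l]}{\tau[\Psi_2]}.
\tag{7}
$$

The mass, inertia, shape and position of the bar enter only through the form factors $g_l$ with $l\ge3$. The two orthogonal bars contribute equally to the differential channel, so bounds valid for each bar also hold for that channel.

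The rotor of Ref. [8] has $A_2=0.0063$ and $A_3/A_2\simeq-5$. A vertical shift $\delta z$ changes $g_3$ by $\delta z/D$. For $\delta z=1$ mm and $D=2$ m, the signal changes by about $0.25\%$, which accounts for the error found there. Our aim is to cancel $A_3,A_4,\dots$ while keeping $|A_2|$ as large as possible.

### C. Upper limit on the amplitude

Fix $N\ge1$ and suppose that

$$
A_l=0\qquad(3\le l\le 2N).
\tag{8}
$$

We use the degree-$N$ polynomial

$$
Z(c)=P''_{N+2}(c)/P''_{N+2}(1)
\tag{9}
$$

and three standard facts [12]:

- The $P_l''$ are orthogonal on $[-1,1]$ with weight $(1-c^2)^2$.
- On that interval, $|P_l''(c)|\le P_l''(1)=\Lambda_l/8$.
- $\int_{-1}^1(P_l^2)^2(1-c^2)^{-1}dc=\Lambda_l/2$.

They imply

$$
0\le1-Z^2\le1,\qquad\int_{-1}^1(1-c^2)Z^2\,dc=\frac{32}{\Lambda_{N+2}}.
\tag{10}
$$

The polynomial $1-Z^2$ has degree $2N$ and vanishes at $c=\pm1$. It can therefore be written as $\sum_{l=2}^{2N}\beta_lP_l^2$. Since $P_2^2=3(1-c^2)$ has squared norm $48/5$, orthogonality gives

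$$
\beta_2=\frac5{16}\Big(\frac43-\frac{32}{\Lambda_{N+2}}\Big)=\frac1{3\eta_N},
\qquad
\eta_N\equiv\frac45\left[1-\binom{N+4}{4}^{-1}\right]^{-1}.
\tag{11}
$$

Now consider the following function of the source position:

$$
F=e^{-2i\Phi}\sum_{l=2}^{2N}\beta_lK_l .
\tag{12}
$$

It is harmonic for $R>0$ and vanishes at infinity. On the sphere $R=D$ it equals $(1-Z^2)e^{-2i\Phi}$. The maximum principle gives $|F|\le1$ for $R\ge D$, with equality only where $R=D$ and $Z(c)=0$.

By Eqs. (3), (8) and (11),

$$
\frac{A_2}{\eta_N}=\frac1M\Big\langle e^{i\Omega t}\int F\,d\mu_t\Big\rangle .
\tag{13}
$$

The right-hand side has modulus at most one. Every periodic source outside radius $D$ that satisfies Eq. (8) therefore obeys

$$
\boxed{\,h_0\le\eta_N\,\frac{3GM}{\Omega^2D^3}\,}
\tag{14}
$$

A different polarization offers little gain. A bar along $x$ senses $h_\times$, the coefficient of $-\frac12\Omega^2xy$ in $\hat V$. Suppose all multipoles of degree 3 to $2N$ vanish at frequency $\Omega$. The same expansion then gives $|h_\times|=2\eta_Nh_*|\langle e^{i\Omega t}f\rangle|$, where $f(t)=M^{-1}\int{\rm Im}F\,d\mu_t$. Because $f$ is real and $|f|\le1$, the average is at most $\langle|\cos\Omega t|\rangle=2/\pi$ in modulus. No such source can exceed Eq. (14) by more than a factor $4/\pi$.

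### D. The Gauss rotor

Let $c_1,\dots,c_N$ be the zeros of $Z$. They are the Gaussian quadrature nodes for the weight $(1-c^2)^2$. Hence there are weights $w_j>0$, summing to one, such that

$$
\sum_jw_j\,p(c_j)=\frac{15}{16}\int_{-1}^1p(c)(1-c^2)^2dc
\qquad(\deg p\le2N-1).
\tag{15}
$$

On each circle $R=D$, $c=c_j$, we place two equal masses at azimuths $\omega t$ and $\omega t+\pi$. Their combined mass is

$$
M_j=\eta_NM\,\frac{w_j}{1-c_j^2}.
\tag{16}
$$

We call this arrangement the Gauss rotor. Equation (4) becomes $A_l=\frac13\eta_N\sum_jw_jP_l''(c_j)$. Equation (15) and orthogonality then give

$$
A_2=\eta_N,\qquad A_3=\dots=A_{2N+1}=0 .
\tag{17}
$$

All higher odd moments vanish as well, by reflection symmetry in $z=0$. Every mass satisfies $e^{i\Omega t}F=1$, so Eq. (13) gives $\sum_jM_j=M$. The Gauss rotor thus attains Eq. (14).

It is also the only continuous motion that does so, apart from an overall phase and the division of each $M_j$ between its two positions. Equality in Eq. (14) requires $e^{i\Omega t}F$ to equal one constant of unit modulus on almost all of the mass at almost all times. This forces $R=D$, $c\in\{c_j\}$ and $\Phi=\omega t+{\rm const}$ modulo $\pi$. The values of $A_2,\dots,A_{N+1}$ then fix the $M_j$, because $P_2'',\dots,P_{N+1}''$ span the polynomials of degree below $N$.

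The efficiencies are $\eta_1=1$, $\eta_2=6/7$, $\eta_4=56/69$ and $\eta_6=168/209$, and they decrease to $4/5$. Cancellation to any order therefore costs less than 20% of the unconstrained maximum $h_*$.

## III. Experimental configuration and sensitivity

For CHRONOS we choose $N=6$ and keep the distance $D=2.00$ m of Ref. [8]. The nodes satisfy

$$
143c^6-143c^4+33c^2-1=0 .
\tag{18}
$$

The weights follow from $\sum w_j=1$, $\sum w_jc_j^2=1/7$ and $\sum w_jc_j^4=1/21$.

We use twelve spheres with a mean mass of 1.88 kg, the individual mass in Ref. [8], so that $M=22.56$ kg. Table I gives the layout. The spheres form an upper and a lower crown, driven in phase. The midplane remains open for the beams, and the axis remains open for the suspension and cryostat support.

**Table I.** The $N=6$ rotor. Each row describes four spheres.

| $c_j$ | $2w_j$ | Radius $b$ [m] | Height $z$ [m] | Sphere mass [kg] |
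|---|---|---|---|---|
| ±0.188677 | 0.650567 | 1.964078 | ±0.377355 | 3.05827 |
| ±0.540605 | 0.303172 | 1.682554 | ±1.081209 | 1.94202 |
| ±0.819846 | 0.046261 | 1.145168 | ±1.639692 | 0.63971 |

The amplitude at line frequency $f=\Omega/2\pi$ is

$$
h_0=\frac{168}{209}\,\frac{3GM}{\Omega^2D^3}
=1.150\times10^{-11}\Big(\frac{1\,{\rm Hz}}f\Big)^2 .
\tag{19}
$$

Table II compares the designs, using the noise level $2.79\times10^{-18}\,{\rm Hz}^{-1/2}$ implied by Ref. [8].

**Table II.** Calibration line at 1 Hz.

| Design | Total mass [kg] | Amplitude | SNR density |
|---|---|---|---|
| Ref. [8] | 3.76 | $1.16\times10^{-14}$ | $4.16\times10^3$ |
| Gauss rotor, equal mass | 3.76 | $1.92\times10^{-12}$ | $6.9\times10^5$ |
| Gauss rotor, Table I | 22.56 | $1.15\times10^{-11}$ | $4.1\times10^6$ |

The gain at equal mass is 165. The first row rests on a two-point model of the bar. Comparing instead the central amplitudes of Eq. (5), which need no bar model, gives $\eta_6/0.0063\simeq128$. The gain comes from moving the masses away from the axis, and it requires a rotor 3.9 m in diameter.

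## IV. Systematic uncertainty and error propagation

### A. Shape and alignment of the bars

Suppose that the bar lies within $r\le r_0<D$, that $|\mathbf x_c|\le\delta$, and that its axis is tilted by $\alpha$. Let $I_{\rm eff}=\int(x_1^2-x_2^2)\,dm$, with $x_1$ and $x_2$ measured from $\mathbf x_c$ along its length and width. Define

$$
q=\frac{r_0}D,\qquad
\kappa=\frac{\int r^2dm}{I_{\rm eff}},\qquad
\epsilon=\frac{\sin\alpha+\delta/r_0}{2\cos\alpha}.
\tag{20}
$$

Appendix A shows that, for $l\ge3$ and a source point on $R=D$,

$$
|g_lK_l|\le4\kappa q^{l-2}(1+l\epsilon),\qquad
D|g_l\nabla K_l|\le4\kappa(l+1)q^{l-2}(1+l\epsilon).
\tag{21}
$$

Combining Eqs. (4), (7), (17) and (21), we obtain

$$
\left|\frac{h_{\rm GCal}}{h_0}-1\right|
\le B\sum_{\substack{l\ge2N+2\\ l\ {\rm even}}}q^{l-2}(1+l\epsilon),
\qquad B=\frac{4\kappa}{3\eta_N}.
\tag{22}
$$

This bound includes all multipoles and is not linearized in the misalignment.

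A CHRONOS bar measures $1.10\times0.20\times0.22$ m. It has mass 171 kg, $I=19.9\ {\rm kg\,m^2}$ and $I_{\rm eff}=0.936\,I$ [7,8]. Following Ref. [8], we assume two vertical symmetry planes. The density is otherwise arbitrary.

Every point of the bar is then within $(0.55^2+0.10^2+0.22^2)^{1/2}=0.601$ m of its center of mass. Its vertical second moment about that center is at most $171\times0.11^2=2.07\ {\rm kg\,m^2}$. For $\delta\le1$ cm and $\alpha\le10$ mrad we may therefore use

$$
q=0.31,\qquad\kappa\le1.2,\qquad\epsilon\le0.0131,\qquad B\le1.991 .
$$

Equation (22) gives

$$
|h_{\rm GCal}/h_0-1|\le2.1\times10^{-6}.
\tag{23}
$$

The allowed displacement is ten times the alignment error assumed in Ref. [8].

### B. Rotor parameters

The remaining errors belong to the rotor. We propagate them to first order about the aligned configuration, starting from

$$
\frac{h_{\rm GCal}}{h_0}=\frac1{\eta_N}\sum_i\frac{m_i}M\,e^{-2i\phi_i}
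\left[\frac{D^3b_i^2}{(b_i^2+z_i^2)^{5/2}}+\frac13\sum_{l\ge3}g_lK_l(\mathbf X_i)\right].
\tag{24}
$$

Here $h_0$, $M$ and $D$ keep their nominal values.

Several derivatives vanish by symmetry. The mirror planes of the bar make every $g_l$ real. Errors in the azimuths, including the relative phase of the crowns, therefore change only the phase of the line at first order. A lateral shift or tilt of either crown adds fields of azimuthal order 1 and 3. These exert no torque on a bar that is invariant under a half-turn.

Next consider errors common to all spheres: $m_i\to m_i+\delta m$, $b_i\to b_i+\delta b$ and $|z_i|\to|z_i|+\delta z$. They preserve the reflection symmetry of the rotor, so only even $l$ contribute. We differentiate the first term of Eq. (24) exactly and bound the others with Eq. (21). The required sums are

$$
B\sum_{l=4,6,\dots}q^{l-2}=\frac{Bq^2}{1-q^2}\le0.212,
$$

$$
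B\sum_{l=4,6,\dots}(l+1)q^{l-2}=\frac{Bq^2(5-3q^2)}{(1-q^2)^2}\le1.104 .
$$

Let $s_j=(1-c_j^2)^{1/2}$. The three roots $c^2$ of Eq. (18) sum to one, so $s^2$ summed over the twelve spheres equals 8. We find

$$
\frac M{h_0}\left|\frac{\partial h_{\rm GCal}}{\partial m}\right|
\le\frac8{\eta_6}+12(0.212)\le12.50,
\tag{25}
$$

$$
\frac D{h_0}\left|\frac{\partial h_{\rm GCal}}{\partial b}\right|
\le\Big|\sum_jw_j\Big(5s_j-\frac2{s_j}\Big)\Big|+1.104\le2.395+1.104,
\tag{26}
$$

$$
\frac D{h_0}\left|\frac{\partial h_{\rm GCal}}{\partial z}\right|
\le5\sum_jw_j|c_j|+1.104\le1.623+1.104 .
\tag{27}
$$

We take $\delta m=0.1$ g and $\delta b=\delta z=15\ \mu$m. These are the absolute errors in mass and rotor radius from Table I of Ref. [8], rounded up.

The separation $d$ of the crowns is a new parameter, which enters Eq. (27) through $\delta z=\delta d/2$. It can be measured outside the cryostat. We assign it $100\ \mu$m, the survey accuracy quoted in Ref. [8].

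**Table III.** Relative uncertainties for the rotor of Table I, in units of $10^{-6}$. The last column holds for every bar admitted in Sec. IV A.

| Source | Uncertainty | $l=2$ term | Upper bound |
|---|---|---|---|
| $G$ | as in Ref. [8] | 22.5 | 22.5 |
| Sphere masses | 0.1 g | 44.1 | 55.5 |
| Sphere radial positions | 15 µm | 18.0 | 26.3 |
| Sphere heights | 15 µm | 12.2 | 20.5 |
| Crown separation | 100 µm | 40.6 | 68.2 |
| Bar shape, position and tilt | 1 cm, 10 mrad | 0 | 2.1 |
| **Quadrature sum** | | **68** | **97** |

Errors that are independent from sphere to sphere contribute less, even though odd $l$ must then be kept. For the masses, Eq. (21) gives at most

$$
\sqrt{12}\,\Big[\frac1{\eta_6}+\frac{Bq}{1-q}\Big]\frac{\delta m}M<3.3\times10^{-5}.
$$

For either coordinate, the first term in the brackets of Eq. (24) has gradient at most $3/D$. The contribution is therefore at most

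$$
\Big[\frac3{\eta_6}+\frac{Bq(4-3q)}{(1-q)^2}\Big]
\Big(\sum_i\frac{m_i^2}{M^2}\Big)^{1/2}\frac{15\ \mu{\rm m}}D<1.9\times10^{-5}.
$$

Table III thus covers any division of each variance into common and independent parts. The total is

$$
\boxed{\,\sigma_{\rm sys}/h_{\rm GCal}\le9.7\times10^{-5}\,}
\tag{28}
$$

This is 25 times smaller than the result of Ref. [8], and about four times the floor set by $G$.

The improvement survives much looser tolerances. With $100\ \mu$m on all radial positions and heights, the bound is $0.024\%$. If instead the crown separation is given a full 1 mm error, it is $0.069\%$.

## V. Discussion

### A. One-sided and two-sided calibrators

It is natural to ask whether the same performance is possible with all the mass below the bars, as in Ref. [8]. Suppose that the source lies in $z\le-D$ and that $A_3=\dots=A_L=0$. Appendix B shows that the largest attainable $|A_2|$ is exactly

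$$
E_L=\min_{\substack{\deg p\le L-2\\ p(0)=1}}\ \max_{0\le u\le1}u^{3/2}(1-u)\,|p(u)|,
\tag{29}
$$

and that

$$
\frac6{(2L+1)^3}\le E_L\le\frac{27}{(2L-5)^3}\qquad(L\ge3).
\tag{30}
$$

Cancellation from below is possible at every order, but its efficiency falls as $L^{-3}$. At $L=13$, the order reached in Table I, Appendix B gives $E_{13}\le1/343$. Any calibrator below that plane would need at least 275 times the mass of the Gauss rotor to give the same $h_0$ at the same order.

### B. Scope of the error budget

Equation (28), like the $0.24\%$ of Ref. [8], is a design budget for the Newtonian torque on rigid bars. It is more than ten times smaller than the figures of Refs. [4,5]. The Virgo figure, however, describes an operating system. An installed Gauss rotor would have to control three further effects.

The first is the supporting frame. A frame with fourfold symmetry produces no field at $2\omega$. Residual frame signals can be removed by moving the spheres to seats $90^\circ$ away, as in Ref. [10]. This reverses the signal of the spheres. Half the difference of the two runs then cancels the frame and any pickup unchanged by the move, provided the detector gain is stable or tracked.

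The second is deformation. The positions in Table I must hold while the rotor turns. The largest centripetal acceleration is $19\ {\rm m\,s^{-2}}$ for a 1 Hz line and 100 times larger at 10 Hz. The design is best suited to lines near and below 1 Hz.

The third is the pull on other suspended optics, which neither budget includes. Outside the rotor the leading potential is $-\frac14\Omega^2h_0(D/r)^5\Psi_2$. At distance $\ell$ in the midplane, the resulting radial acceleration is $3D^5/(2a\ell^4)$ times that at the bar end, $a=0.55$ m. This ratio is $3\times10^{-5}$ at 40 m, but it is of order unity at 2.5 m. In the 2.5 m prototype, this calculable mirror motion must be propagated through the optical response. Its uncertainty is additional to Eq. (28).

## VI. Conclusion

We have determined the strongest circularly polarized plane-wave signal that a given mass can produce at a given distance, for every order of multipole cancellation. The optimum is a rotor with mass pairs at Gaussian quadrature nodes. Its efficiency always exceeds $4/5$, whereas that of a source confined below the detector falls as the inverse cube of the order.

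For CHRONOS, twelve spheres give a 1 Hz line of amplitude $1.15\times10^{-11}$ and SNR density $4.1\times10^6$. Neither a density model of the bars nor a millimeter survey of their position is required. Within the detector model of Ref. [8], the systematic uncertainty falls from $0.24\%$ to below $0.01\%$ and is set by $G$ and the metrology of the rotor.

## Appendix A. Bounds on the higher multipoles

The addition theorem at zero separation reads

$$
1=P_l(c)^2+2\sum_{k=1}^l\frac{(l-k)!}{(l+k)!}\big[P_l^k(c)\big]^2 .
$$

Keeping only $k=2$ gives

$$
|P_l^2|\le S_l\equiv\sqrt{\Lambda_l/2}.
\tag{A1}
$$

We also use the Bernstein–Szegő inequality [13]: a real trigonometric polynomial $T$ of degree at most $l$ with $|T|\le S$ satisfies $T'^2+l^2T^2\le l^2S^2$.

Applied to $P_l^2(\cos\theta)$, it gives $D|\nabla K_l|\le(l+1)S_l$ on $R=D$. Now let $Y_l=r^lP_l^2(\cos\vartheta)e^{2i\varphi}$. Apply the inequality along great circles to ${\rm Re}(e^{i\gamma}Y_l)$, for every phase $\gamma$. It follows that each directional derivative of $Y_l$ has modulus at most $lS_lr^{l-1}$.

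Let $\mathbf n_\perp$ be the horizontal part of $\mathbf n$. The operator in Eq. (6) is

$$
\cos\alpha\,\partial_\varphi+(\mathbf n_\perp\times\mathbf x-\mathbf n\times\mathbf x_c)\cdot\nabla .
$$

Hence, for $l\ge3$,

$$
|\tau[Y_l]|\le S_l\,r_0^{l-2}\Big[2\cos\alpha+l\Big(\sin\alpha+\frac\delta{r_0}\Big)\Big]\int r^2dm .
\tag{A2}
$$

For the denominator of $g_l$, put $\mathbf e=(1,i,0)$, so that $\nabla\Psi_2=2(\mathbf e\cdot\mathbf x)\mathbf e$. A uniform field exerts no torque about $\mathbf x_c$. With $\mathbf e_1$ and $\mathbf e_2$ the principal axes normal to $\mathbf n$, we obtain

$$
\tau[\Psi_2]=-2I_{\rm eff}\,(\mathbf e\cdot\mathbf e_1)(\mathbf e\cdot\mathbf e_2).
$$

Here $|\mathbf e\cdot\mathbf e_k|^2=1-e_{kz}^2$ and $e_{1z}^2+e_{2z}^2=\sin^2\alpha$. Thus $|\tau[\Psi_2]|\ge2I_{\rm eff}\cos\alpha$, and

$$
|g_l|\le\frac{8S_l}{\Lambda_l}\,\kappa\,q^{l-2}(1+l\epsilon).
\tag{A3}
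$$

Since $8S_l^2/\Lambda_l=4$, Eq. (21) follows.

## Appendix B. Optimal calibrator below the bars

On the plane $z=-D$, put $u=D^2/R^2$ and $W(u)=u^{3/2}(1-u)$. Then $c=-\sqrt u$ and

$$
K_{k+2}=3W(u)\,p_k(u),\qquad p_k(u)=\tfrac13u^{k/2}P''_{k+2}(-\sqrt u).
\tag{B1}
$$

By parity, $p_k$ is a polynomial of exact degree $k$. Moreover $p_0=1$, and $p_k(0)=0$ for $k\ge1$. A minimizer in Eq. (29), which exists because the problem is finite-dimensional, can therefore be written as $p=\sum_{k=0}^{L-2}\gamma_kp_k$ with $\gamma_0=1$.

The function $\tilde F=\frac13e^{-2i\Phi}\sum_k\gamma_kK_{k+2}$ is harmonic in $z<-D$ and vanishes at infinity. Its modulus on the boundary plane is at most $E_L$, so the same bound holds in the whole half-space. If $A_3=\dots=A_L=0$, then

$$
|A_2|=\frac1M\Big|\Big\langle e^{i\Omega t}\int\tilde F\,d\mu_t\Big\rangle\Big|\le E_L .
\tag{B2}
$$

To attain this bound, note that $Wp$ takes the values $\pm E_L$ alternately at $L-1$ points $0<u_1<\dots<u_{L-1}<1$. Otherwise its extreme values would change sign at most $L-3$ times. Some polynomial $\pm u\prod_i(u-v_i)$ of degree at most $L-2$ would then share their signs. Subtracting a small multiple of it from $p$ would lower the maximum, a contradiction.

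The Lagrange weights $\lambda_j=\prod_{i\ne j}u_i/(u_i-u_j)$ also alternate in sign. They satisfy $\sum_j\lambda_j\tilde p(u_j)=\tilde p(0)$ for every polynomial $\tilde p$ of degree at most $L-2$. Taking $\tilde p=p$ gives

$$
E_L\sum_j\frac{|\lambda_j|}{W(u_j)}=1 .
\tag{B3}
$$

Place a pair of combined mass $ME_L|\lambda_j|/W(u_j)$ in the plane at each $u_j$. Give it azimuth $0$ if $\lambda_j>0$ and $\pi/2$ otherwise. The total mass is $M$ by Eq. (B3). Equation (4) gives $A_{k+2}=E_L\,p_k(0)$ for $0\le k\le L-2$, so this rotor cancels the required moments and attains $E_L$.

For the lower bound in Eq. (30), consider $T(\psi)=\sin^3\psi\,\cos^2\psi\;p(\sin^2\psi)$. It is a trigonometric polynomial of degree at most $2L+1$, with maximum modulus $E_L$ and $T'''(0)=6$. Three applications of the inequality in Appendix A give $6\le(2L+1)^3E_L$.

For the upper bound, let $k$ be the largest odd integer with $3k\le2L-1$, so that $3k\ge2L-5$. The relation

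$$
\tilde p(\sin^2\psi)=\Big(\frac{\sin k\psi}{k\sin\psi}\Big)^3
$$

defines a polynomial of degree $3(k-1)/2\le L-2$ with $\tilde p(0)=1$ and $W|\tilde p|\le k^{-3}$. Hence $E_L\le k^{-3}$, which completes Eq. (30). For $L=13$ we have $k=7$.
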